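\documentclass[twocolumn,pra,superscriptaddress]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Hofstadter model on a cubic lattice: From magnetic wires and layers to quantum Hall gaps with every Chern vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which quantized Hall tensors occur for particles hopping between nearest neighbors of a cubic lattice in a uniform magnetic field. For any three nonzero hopping amplitudes, including equal ones, we prove that every nonzero integer triple is the Chern vector of an open spectral gap, and that the field can be taken arbitrarily weak. The field is a sum of three parts of decreasing strength. The first turns the low-energy states into wires, the second joins the wires into layers with prescribed Miller indices, and the third creates Landau levels in the layers. The main step is a lower bound on the exponentially small dispersion inside a layer, which exceeds the dispersion across the layers. Thus the fluxes alone give access to all Chern vectors, in particular to those with three nonzero components.
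\end{abstract}

\maketitle

\section{Introduction}

The Hall conductance of a two-dimensional band insulator is a Chern number \cite{TKNN}. In the Hofstadter model on the square lattice \cite{Hofstadter}, every nonzero integer occurs at a suitable flux, and much finer results on the opening of gaps are available \cite{CEY,AYZ}. In three dimensions, a gap carries three Chern numbers, which form the Chern vector \cite{Halperin,MK,KHW}. The existence of gaps is then a harder question, because the motion along the field makes the magnetic subbands overlap.

For weakly coupled chains along $x$, perturbation theory \cite{Hasegawa} and a mapping to the planar problem \cite{Koshino2001} give gaps with two Hall integers and $C_{yz}=0$. For the isotropic cubic lattice, Koshino and Aoki found gaps numerically in fields of low symmetry, the largest of which have a single nonzero Hall integer. They explained the labels by tunneling between semiclassical orbits \cite{KoshinoAoki}. Related spectra were computed in Ref.~\cite{Bruning}. General Chern vectors have been obtained in photonic crystals and lattice models designed for that purpose \cite{Devescovi,Liu,ZhangVector}. To our knowledge, it has not been determined which of them a uniform field can produce in a given simple cubic lattice.

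Ultracold atoms make this question concrete, since the flux in an optical lattice can be set by lasers \cite{Optical}. Zhang, Liu, and Zhu proposed a cubic optical lattice with three independently adjustable fluxes \cite{Source}. With one flux set to zero, they computed the bands for several choices of the other parameters and found gaps with one or two nonzero Chern numbers.

In this paper, we prove that the same Hamiltonian has gaps with \emph{every} nonzero Chern vector, for \emph{every} fixed choice of nonzero hoppings. The proof uses three successive Landau quantizations about three different axes. Iterated quantization about a single axis goes back to Azbel \cite{Azbel} and was developed in Refs.~\cite{Wilkinson,RB,HS}. Changing the axis raises the difficulty that a tunneling amplitude with complex phases might vanish. We exclude this by counting zeros of the Bloch determinant at complex momentum. No numerical input is used.

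Section II defines the model and states the theorem. Section III gives a quantitative description of the Landau levels at the bottom of a magnetic band. We use it in Sec.~IV to construct the wires and layers, and in Sec.~V to open the gaps and find their Chern numbers. Section VI concludes.

\section{System and model}

Let $\bm\Phi=(\Phi_{yz},\Phi_{zx},\Phi_{xy})$ collect the fluxes through the three plaquettes, in units of the flux quantum. On $\ell^2(\Z^3)$, define $[U(v)\psi](r)=e^{i\pi\bm\Phi\cdot(v\times r)}\psi(r-v)$. These operators obey
\begin{equation}\label{algebra}
U(v)U(w)=e^{i\pi\bm\Phi\cdot(v\times w)}U(v+w).
\end{equation}
The Hamiltonian is
\begin{equation}\label{model}
H=-\sum_{v=\pm\hat x,\pm\hat y,\pm\hat z}t_vU(v),
\end{equation}
with $t_{\pm\hat a}=t_a>0$. Up to a gauge transformation, this is the model of Ref.~\cite{Source}, with $(t_x,t_y,t_z)=(J_x,T_y,T_z)$.

We use the gap-labeling theorem and the St\v{r}eda formula in the following form \cite{Streda,KHW,Nenciu,PSB}. The pairs $(\bm\Phi,E)$ with $E$ outside the spectrum form an open set. On each of its connected components, the number of states per site below $E$ is
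\begin{equation}\label{streda}
\nu=\nu_0+\mathbf C\cdot\bm\Phi,
\end{equation}
with constant $\nu_0\in\Z$ and $\mathbf C\in\Z^3$. Here $\mathbf C=(C_{yz},C_{zx},C_{xy})$ is the Chern vector, and Eq.~(\ref{streda}) fixes our sign convention. An interior gap has $0<\nu<1$, so $\mathbf C\neq0$. We shall see that there is no other restriction.

Let $\mathbf G\in\Z^3$ be primitive, meaning that its entries have no common divisor. The integer vectors orthogonal to $\mathbf G$ form a lattice of rank two, which contains a primitive vector with zero $y$ component. We can therefore choose a basis of $\Z^3$ such that
\begin{equation}\label{basis}
\mathbf a_1\cdot\hat y=0,\quad \mathbf a_1\times\mathbf a_2=\mathbf G,\quad \mathbf G\cdot\mathbf a_3=1 .
\end{equation}

\medskip\noindent\textbf{Theorem.} {\itshape There is an absolute constant $A$ with the following property. Fix $t_x,t_y,t_z>0$, a basis (\ref{basis}), and an integer $J\geq1$. Let $q$ be a sufficiently large integer, let $N$ be a sufficiently large integer depending on $q$, and put $M=\lceil2\pi e^{AN}\rceil$. At the flux
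\begin{equation}\label{flux}
\bm\Phi=\frac{\mathbf a_1}{q}+\frac{\mathbf a_2}{qN}+\frac{\mathbf a_3}{qNM},
\end{equation}
there is an open gap between the $j$th and the $(j+1)$th magnetic band for each $j=1,\dots,J$. Its Chern vector is $j\mathbf G$.

Consequently, every $\mathbf C\in\Z^3\setminus\{0\}$ occurs on a nonempty open set of fluxes in every neighborhood of $\bm\Phi=0$.}\medskip

From now on, lattice vectors are written in the basis (\ref{basis}), momenta are written in the dual basis, and $\bm\Phi=\sum_ib_i\mathbf a_i$. The basis has determinant one, so Eq.~(\ref{algebra}) keeps its form with $b$ in place of $\bm\Phi$. Coordinate unit vectors are denoted by $e_i$.

Multiplying a representation of Eq.~(\ref{algebra}) by $e^{ik\cdot v}$ gives another one, which we call its twist by $k$. We need two standard facts. First, the sum of all twists of any representation is faithful, because averaging over $k$ gives the trace per site. An open interval free of spectrum for all twists is therefore free of spectrum for $H$. Second, if $b$ is rational with least common denominator $Q$, all irreducible representations have dimension $Q$ and are twists of one another. They give the Bloch matrices, and $j$ filled bands have $\nu=j/Q$.

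Put $L=qN$. We pass through the fluxes
\begin{equation}
b^{(0)}=0,\quad b^{(1)}=(\tfrac1q,0,0),\quad b^{(2)}=(\tfrac1q,\tfrac1L,0),
\end{equation}
which have $Q=1,q,L$. For each of them, an irreducible representation on a ring of $Q$ sites is
\begin{equation}\label{irrep}
[\Pi(v)\psi](n)=e^{2\pi i(b_1v_2-b_2v_1)(n-v_3/2)}\psi(n-v_3).
\end{equation}
The Bloch matrix at $b^{(s)}$ is $h_s(k)=-\sum_vt_ve^{ik\cdot v}\Pi(v)$. Its lowest eigenvalue is $\lambda_s(k)$, and $E_s=\min_k\lambda_s(k)$. The derivatives of $h_s$ are bounded independently of the flux.

We call a twist a period if it gives an equivalent representation. Besides $2\pi\Z^3$, the periods include
\begin{equation}\label{periods}
2\pi(-b_2,b_1,0),\qquad(0,0,2\pi/Q).
\end{equation}
They are implemented by the shift $(S\psi)(n)=\psi(n+1)$ and by $Z=\operatorname{diag}(e^{2\pi in/Q})$, respectively.

Adding a flux $\beta m$ quantizes the momentum. Suppose that $m_l=1$, let $(i,i',l)$ be a cyclic order, and take operators on $L^2(\R)$ with
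\begin{equation}\label{peierls}
[\hat k_i,\hat k_{i'}]=-2\pi i\beta,\qquad m\cdot\hat k=\text{const}.
\end{equation}
By the Baker--Campbell--Hausdorff formula, $\Pi(v)\otimes e^{iv\cdot\hat k}$ represents Eq.~(\ref{algebra}) at the flux $b+\beta m$. Up to unitary equivalence, a twist changes only the constant in Eq.~(\ref{peierls}). Thus $H$ is described exactly by the Weyl quantizations of $h_s$ on the planes $m\cdot k=\text{const}$.

\section{Landau levels of a magnetic band}

\subsection{The harmonic approximation}

Consider a Hermitian matrix function $\cH$ at a point where its lowest eigenvalue $\lambda$ is simple, with unit eigenvector $u$. Let $R$ be the inverse of $\cH-\lambda$ on $u^\perp$, with $Ru=0$. Denoting derivatives of $\cH$ by subscripts, we define the Hermitian matrix
\begin{equation}\label{K}
K_{il}=\tfrac12\langle u,\cH_{il}u\rangle-\langle\cH_iu,R\cH_lu\rangle .
\end{equation}
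Its real part is half the Hessian of $\lambda$. Its imaginary part gives the orbital moment, known as the Wilkinson--Rammal term.

The level formula below is known \cite{Wilkinson,RB,HS}. We need it for very shallow wells and nonperiodic symbols, with errors independent of the matrix size. We therefore give a proof, which adapts the localization method of Ref.~\cite{Simon}.

\medskip\noindent\textbf{Lemma 1.} {\itshape There is an absolute constant $A$ such that the following holds for each $J$, all sufficiently small $\mu>0$, and $0<\hbar\leq\mu^A$. Let $\cH(\xi)=\sum_vB_ve^{iv\cdot\xi}$ be a Hermitian matrix given by a finite sum over $v\in\R^2$, with $|v|\leq1/\mu$ and $\sum_v\|B_v\|\leq1/\mu$. Assume:

(i) $\cH(\xi)\geq\mu(2-\cos\xi_1-\cos\xi_2)-\hbar^2$.

(ii) At every $w\in2\pi\Z^2$, the lowest eigenvalue $\lambda$ is simple and lies at least $\mu$ below the others. There, $\lambda$, $\nabla\lambda$, and $K-K^0$ have norm at most $\hbar^2$, where $K^0$ is a fixed Hermitian matrix with $\re K^0\geq\mu$.

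Let $\hat\cH=\sum_vB_v\otimes e^{iv\cdot\hat\xi}$ with $[\hat\xi_1,\hat\xi_2]=i\hbar$. Put $\delta=\hbar^{11/10}$, $\varepsilon_{-1}=-\infty$, and
\begin{equation}\label{levels}
\varepsilon_n=\hbar\big[(2n+1)\sqrt{\det\re K^0}-\im K^0_{12}\big].
\end{equation}
Then $\hat\cH$ has no spectrum in $(\varepsilon_{j-1}+\delta,\varepsilon_j-\delta)$ for $0\leq j\leq J$.

Suppose also that $2\pi/\hbar$ is an integer and that $\cH(\xi+2\pi e_i)=S_i\cH(\xi)S_i^\dagger$ with commuting unitary matrices $S_1,S_2$. Let $T_i$ be $S_i$ times the phase-space translation by $2\pi e_i$. Then the spectral projection below the $j$th interval has rank $j$ in almost every Bloch fiber of $(T_1,T_2)$.}\medskip

\emph{Proof.} We write $f\lesssim g$ if $f\leq\mu^{-p}g$ for an absolute exponent $p$, and use $O(\cdot)$ in the same sense. Only finitely many such estimates occur, so a large enough $A$ makes all the comparisons between powers of $\hbar$ valid.

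Averaging a nonnegative symbol against coherent-state projections gives a nonnegative operator, in which $B_v$ is replaced by $e^{-\hbar|v|^2/4}B_v$. Hence
\begin{equation}\label{garding}
\cH\geq0\ \Longrightarrow\ \hat\cH\geq-\frac\hbar4\sum_v|v|^2\|B_v\|.
\end{equation}
Applied to assumption (i), this gives
\begin{equation}\label{barrier}
\hat\cH\geq\mu(2-\cos\hat\xi_1-\cos\hat\xi_2)-O(\hbar).
\end{equation}

\emph{Localization.} Put $\rho=\hbar^{4/9}$. Choose a smooth $0\leq\chi\leq1$ that equals one on $[-1,1]$ and vanishes outside $[-2,2]$, with $\sqrt{1-\chi^2}$ smooth. Complete the functions $\chi((x-2\pi n)/\rho)$ by one outer function to a partition $\sum_\alpha\chi_\alpha^2=1$. Then
\[
\sum_\alpha\chi_\alpha(x)\chi_\alpha(x+x')=1-O(x'^2/\rho^2).
\]
Split a unit vector $\psi$ with this partition in $\hat\xi_1$, and split its inner pieces again in $\hat\xi_2$. Since $e^{iv\cdot\hat\xi}$ shifts each coordinate by $O(\hbar)$, the sum of the energies of the pieces differs from $\langle\psi,\hat\cH\psi\rangle$ by $O(\hbar^2/\rho^2)=O(\hbar^{10/9})$. By Eq.~(\ref{barrier}), each outer piece has energy at least $\varepsilon_J$ times its squared norm.

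The remaining pieces are $\phi_w=\chi(\eta_2/\rho)\chi(\eta_1/\rho)\psi$, where $\eta=\hat\xi-w$. Let $\|\eta^k\phi\|$ be the largest norm obtained by applying $k$ components of $\eta$ to $\phi$. Commuting $\eta_1$ through the second cutoff costs a factor $\hbar/\rho\leq\rho$, and different inner cutoffs have disjoint supports. Therefore
\begin{equation}\label{moments}
\sum_w\|\eta^k\phi_w\|^2\lesssim\rho^{2k},\qquad k\leq4 .
\end{equation}

\emph{Lower bound.} At a given well, write $\phi_w=u\otimes f+g$, where $g$ takes values in $u^\perp$. Expand each $e^{iv\cdot\eta}$ to second order. The remainder in the energy is $O(\|\phi_w\|\|\eta^3\phi_w\|)$. The main terms are
\[
\langle g,(\cH-\lambda)g\rangle+2\re\langle g,y\rangle
+\tfrac12\sum_{i,l}\langle u,\cH_{il}u\rangle\langle f,\eta_i\eta_lf\rangle,
\]
where $y=\sum_i\cH_iu\otimes\eta_if$. The terms containing $\lambda$ and $\nabla\lambda$ are controlled by (ii). Since $\|\eta_ig\|^2\leq\|g\|\|\eta_i^2g\|$, the other terms containing $g$ are bounded by
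\begin{multline*}
O\big(\|g\|^{3/2}\|\eta^2\phi_w\|^{1/2}+\|g\|\|\eta^2\phi_w\|\big)\\
\leq\mu\sqrt\rho\,\|g\|^2+O\big(\rho^{-3/2}\|\eta^2\phi_w\|^2\big).
\end{multline*}
Reserve a fraction $2\sqrt\rho$ of $\langle g,(\cH-\lambda)g\rangle$ and complete the square with the rest. This produces $-(1-2\sqrt\rho)^{-1}\langle y,Ry\rangle$, and hence
\begin{equation}\label{local}
\langle\phi_w,\hat\cH\phi_w\rangle\geq\sum_{i,l}K^0_{il}\langle f,\eta_i\eta_lf\rangle+\mu\sqrt\rho\,\|g\|^2-r_w,
\end{equation}
where
\begin{multline*}
r_w\lesssim\sqrt\rho\,\|\eta\phi_w\|^2+\rho^{-3/2}\|\eta^2\phi_w\|^2\\
+\|\phi_w\|\|\eta^3\phi_w\|+\hbar^2\|\phi_w\|^2 .
\end{multline*}
By Eq.~(\ref{moments}), $\sum_wr_w\lesssim\rho^{5/2}=\hbar^{10/9}$. Also $\mu\sqrt\rho\geq\varepsilon_J$.

The oscillator $\sum K^0_{il}\eta_i\eta_l$ has eigenvalues (\ref{levels}) and normalized eigenfunctions $f_{wn}$. Define
\[
\tilde F_{wn}=u\otimes\chi(\eta_1/\rho)\chi(\eta_2/\rho)f_{wn},
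\]
and let $\mathcal Y_j$ be the orthogonal complement of all $\tilde F_{wn}$ with $n<j$. For $\psi\in\mathcal Y_j$, each $f$ is orthogonal to the first $j$ oscillator states. Thus $\hat\cH\geq\varepsilon_j-\delta$ as a form on $\mathcal Y_j$.

\emph{Upper bound.} For $n\leq J$, take
\[
F_{wn}=u\otimes f_{wn}-\sum_lR\cH_lu\otimes\eta_lf_{wn}.
\]
Each factor of $\eta$ acting on $f_{wn}$ contributes $O(\sqrt\hbar)$. In $(\hat\cH-\varepsilon_n)F_{wn}$, the terms of order $\sqrt\hbar$ cancel. By Eq.~(\ref{K}), so does the $u$ component of the terms of order $\hbar$. It follows that
\begin{align*}
\langle F_{wn'},F_{wn}\rangle&=\delta_{nn'}+O(\hbar),\\
\langle F_{wn'},(\hat\cH-\varepsilon_n)F_{wn}\rangle&=O(\hbar^{3/2}).
\end{align*}

Each of $F_{wn}$, $\hat\cH F_{wn}$, and $\tilde F_{wn}$ satisfies $\|\eta^kF\|\lesssim\rho^k$ for $k\leq4$. Insert $(w_i-w_i')^4=[(\hat\xi_i-w_i')-(\hat\xi_i-w_i)]^4$ between two such vectors from different wells. Their overlap is then seen to be $O(\rho^4|w-w'|^{-4})$, which is summable, and $\rho^4\leq\hbar^{3/2}$. The Schur test gives $\hat\cH\leq\varepsilon_{j-1}+\delta$ as a form on the closed span $\mathcal X_j$ of the $F_{wn}$ with $n<j$. Since $\|\tilde F_{wn}-F_{wn}\|\lesssim\sqrt\hbar/\rho$, it also shows that the matrix $\langle\tilde F_{w'n'},F_{wn}\rangle$ is close to the identity. Hence $\mathcal X_j+\mathcal Y_j$ is the whole space.

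\emph{Gaps and multiplicities.} Let $E$ lie in the stated interval, at distance $d>0$ from its ends. For $x\in\mathcal X_j$ and $y\in\mathcal Y_j$,
\[
\re\langle y-x,(\hat\cH-E)(x+y)\rangle\geq d(\|x\|^2+\|y\|^2).
\]
So $\|(\hat\cH-E)\psi\|\geq d\|\psi\|/2$ for every $\psi$, and $E$ is not in the spectrum.

In the periodic case, $T_1$, $T_2$, and $\hat\cH$ commute. We choose phases so that the $T_i$ shift the index $w$ of $F_{wn}$ and $\tilde F_{wn}$. Let $P$ be the spectral projection below $E$. The two form bounds show that $P$ is injective on $\mathcal X_j$ and that $\psi\mapsto(\langle\tilde F_{wn},\psi\rangle)_{n<j}$ is injective on the range of $P$. These maps commute with the translations and embed $\ell^2(\Z^2)\otimes\mathbb C^j$ and the range of $P$ into each other. Thus the fiber rank is $j$. \hfill$\square$

\medskip
We will use the last assertion with $m=e_l$ and with $S_1,S_2$ implementing two periods. The $T_i$ then commute with the whole representation $\Pi(v)\otimes e^{iv\cdot\hat k}$. By the Zak transform, their fibers have dimension $2\pi Q/\hbar$. In each application this is the denominator of the new flux, so the fibers are Bloch matrices at that flux.

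In the step $b^{(0)}\to b^{(1)}$, the value of $U(e_1)$ shows that $k_1$ is the constant in Eq.~(\ref{peierls}). In the step $b^{(1)}\to b^{(2)}$, the value of $U(qe_2)$ shows the same for $k_2$, up to a period. Twists within the plane are phase-space translations and permute the fibers. The fibers therefore run through all Bloch matrices in this plane, and the count holds for each of them by continuity.

\subsection{Continuation to complex momenta}

Call $h_s$ \emph{regular} if $\lambda_s$ has exactly one minimum point $k^*$ modulo periods, is simple there, and has a positive definite Hessian. Clearly $h_0$ is regular, with $k^*=0$.

Let $s=1$ or $2$, and suppose that $h_{s-1}$ is regular. Put $\hbar=2\pi/q$ for $s=1$ and $\hbar=2\pi/N$ for $s=2$. Let $\kappa=k_s-k_s^*$ be the momentum along the added field, reduced to its smallest absolute value modulo $2\pi$ or $2\pi/q$, respectively.

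\medskip\noindent\textbf{Lemma 2.} {\itshape There are $c,c',\alpha,\omega>0$ and $\epsilon\in\R$ such that the following holds as $\hbar\to0$ with $h_{s-1}$ fixed. For all real $k$,
\begin{equation}\label{rough}
\lambda_s(k)\geq E_{s-1}+c\kappa^2-c'\hbar .
\end{equation}
For each $X>0$, there is $0<r\leq1$ with this property. If $k$ is real with $|\kappa|\leq X\sqrt\hbar$, and $z\in\mathbb C^3$ has $|z|\leq r\sqrt\hbar$, then $h_s(k+z)$ has exactly one eigenvalue with real part at most $\lambda_s(k)+\omega\hbar$. It is analytic in $z$, and uniformly
\begin{equation}\label{complex}
\lambda_s(k+z)=E_{s-1}+\epsilon\hbar+\alpha(\kappa+z_s)^2+o(\hbar).
\end{equation}}

\emph{Proof.} On the plane of fixed $\kappa$, we have $h_{s-1}\geq E_{s-1}+c\kappa^2$. Equation (\ref{garding}) gives Eq.~(\ref{rough}).

For small $\kappa$, the implicit function theorem gives a unique nondegenerate minimum in this plane modulo periods, with value $E_{s-1}+\alpha\kappa^2+O(\kappa^3)$. Subtract this value, move the minimum to the origin, and rescale the periods to $2\pi\Z^2$. Lemma 1 applies with a fixed $\mu$, and with $(S_1,S_2)=(1,1)$ or $(1,Z)$. It gives Eq.~(\ref{complex}) for real $z$. It also gives a distance of at least $2\omega\hbar$ to the second eigenvalue, for some $\omega>0$.

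Now put $W=h_s(k)-\lambda_s(k)+\hbar$. Apply Eq.~(\ref{rough}) at $k\pm\sqrt\hbar e_i$ and expand $h_s$. This bounds $\pm\sqrt\hbar\,\partial_ih_s(k)$ by a constant times $W$. Hence, for complex $|z|\leq\sqrt\hbar$,
\[
\|W^{-1/2}[h_s(k+z)-h_s(k)]W^{-1/2}\|=O(|z|/\sqrt\hbar).
\]
If $\re E\leq\lambda_s(k)+\omega\hbar$ and $|E-\lambda_s(k)|\geq\omega\hbar/2$, then $W[h_s(k)-E]^{-1}$ is uniformly bounded. For small $r$, a Neumann series excludes all such $E$ from the spectrum of $h_s(k+z)$. By continuity from $z=0$, the remaining disk contains one simple eigenvalue.

The error in Eq.~(\ref{complex}), divided by $\hbar$, is thus a uniformly bounded analytic function of $z/\sqrt\hbar$. It tends to zero for real arguments. By Vitali's theorem, it tends to zero on a smaller complex ball, along any sequence of admissible $k$. Decreasing $r$ completes the proof. \hfill$\square$

\medskip
In particular, $E_s=E_{s-1}+\epsilon\hbar+o(\hbar)$. For $|\kappa|\leq X\sqrt\hbar$, Cauchy's estimates give
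\begin{equation}\label{derivatives}
\nabla\lambda_s=O(\sqrt\hbar),\qquad
\partial_i\partial_l\lambda_s=2\alpha\delta_{is}\delta_{ls}+o(1).
\end{equation}

\section{Wires and layers}

\subsection{The wires}

We need two properties of $h_1$. The first is that it is regular. This is where the condition $\mathbf a_1\cdot\hat y=0$ enters.

Write $\mathbf a_1=(d_x,0,d_z)$ in the cubic axes. At the flux $\mathbf a_1/q$, the hops along $x$, $y$, and $z$ can be represented by
\[
e^{ip_x}S^{l_x},\qquad e^{ip_y}Z,\qquad e^{ip_z}S^{l_z},
\]
with $l_x=d_z$ and $l_z=-d_x$. Here $p$ is an invertible affine function of $k$. Denote the resulting matrix by $h(p)$ and its lowest eigenvalue by $\lambda(p)$.

The off-diagonal entries of $h(0,p_y,0)$ are nonpositive. They connect the ring, because $l_x$ and $l_z$ are coprime. By the Perron--Frobenius theorem, the ground state $\psi$ is simple and positive, uniformly in $p_y$. For any $f$, the eigenvalue equation gives
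\begin{multline}\label{groundstate}
\langle\psi f,[h(p)-\lambda(0,p_y,0)]\psi f\rangle\\
=\sum_{a=x,z}t_a\sum_n\psi_n\psi_{n+l_a}|f_n-e^{ip_a}f_{n+l_a}|^2 .
\end{multline}
Bounding $\psi$ below and Fourier transforming $f$, we obtain
\[
\lambda(p)-\lambda(0,p_y,0)\geq c\min_{n\in\Z}\sum_{a=x,z}|1-e^{i(p_a+2\pi nl_a/q)}|^2 .
\]
In the Fourier basis, $h(0,p_y,0)$ is a ring with a real potential and hopping $-t_ye^{ip_y}$. The same argument yields
\[
\lambda(0,p_y,0)-\lambda(0)\geq c\min_{n\in\Z}|1-e^{i(p_y+2\pi n/q)}|^2 .
\]
The sum of the two right sides vanishes only at twists implemented by powers of $Z$ and $S$, and it grows quadratically there. Thus $h_1$ is regular.

The second property says that there is a single propagating channel along $\mathbf a_1$. Apply Lemma 2 with $s=1$, so that $\kappa=k_1$. An imaginary momentum of size at most $\sqrt\hbar$ changes the Hermitian part of $h_1$ by $O(\hbar)$. For large $X$, Eq.~(\ref{rough}) then shows that $h_1-E_1$ is invertible when $X\sqrt\hbar\leq|\re k_1|\leq\pi$.

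Put $y_0=r\sqrt\hbar$. In the rectangle $|\re k_1|\leq X\sqrt\hbar$, $|\im k_1|\leq y_0$, the zeros of $\det(h_1-E_1)$ are those of $\lambda_1-E_1=\alpha k_1^2+o(\hbar)$. Rouch\'e's theorem gives the following statement for large $q$.

\medskip\noindent(W) \emph{For all real $k_2,k_3$, the function $\det[h_1(k)-E_1]$ has exactly two zeros per period $2\pi$ in the strip $|\im k_1|<y_0$, counted with multiplicity, and none on its boundary.}\medskip

We take $q$ so large that $y_0\leq1/2$.

\subsection{Dispersion inside the layers}

We now fix $q$, let $N\to\infty$, and use Lemma 2 with $s=2$. Constants may depend on $q$. Write $\theta=(k_1,k_2)$. By Eq.~(\ref{periods}), $h_2$ has the periods
\begin{equation}\label{Gamma}
\gamma_1=(2\pi/N,0),\qquad\gamma_2=(-2\pi/L,2\pi/q)
\end{equation}
in $\theta$. Both are implemented by powers of $S$. They generate a lattice $\Gamma$ with cell area $(2\pi)^2/L$.

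We show that $\lambda_2(\theta,0)$ has a minimum $E_*$ at a point $\theta_*$ such that
\begin{equation}\label{inplane}
\lambda_2(\theta,0)-E_*\geq c\,e^{-N/2}\dist(\theta,\theta_*+\Gamma)^2 .
\end{equation}
The argument rests on the stability of a winding number at complex momentum. This idea is familiar from non-Hermitian localization \cite{HN}, from Avila's quantized acceleration \cite{Avila}, and from the two-dimensional center of Ref.~\cite{GJY}. We use it to get a local analog of the Chambers relation \cite{Chambers}. We then bound the dispersion through the derivative of a discriminant, as one does for periodic chains \cite{Last}.

We first transfer (W) to $h_2$. Regard an absolutely convergent series $\sum_vy_vU(v)$ as an element of $\ell^1(\Z^3)$, and let $\tau$ extract its coefficient at $v=0$. The product defined by Eq.~(\ref{algebra}) is jointly continuous in the factors and in $b$. By the Neumann series, invertibility persists under small changes of the element and of $b$, and the inverse is continuous.

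Let $H^\pm$ be $H$ with $t_v$ replaced by $t_ve^{\mp y_0v_1}$. Its Bloch matrices are $h(k\pm iy_0e_1)$. By (W), $H^\pm-E_1$ is invertible at $b^{(1)}$. The inverse is analytic in the twist, so its coefficients decay exponentially and it lies in $\ell^1$. There is thus an $r_1>0$, independent of large $N$, such that $h_2(k)-E$ is invertible for $\im k_1=\pm y_0$, $|\im k_2|<r_1$, real $k_3$, and $|E-E_1|<r_1$.

Let $\mathcal N$ be the number of zeros of the determinant per period $2\pi$ in the strip. It is constant on this parameter range. The argument principle, averaged over real $k_2$ and $k_3$, gives
\begin{equation}\label{winding}
\frac{\mathcal N}{Q}=\sum_\pm\pm i\,\tau\big[(H^\pm-E_1)^{-1}\partial_1H^\pm\big],
\end{equation}
where $\partial_1U(v)=iv_1U(v)$. The right side is continuous in $b$ and equals $2/q$ at $b^{(1)}$. At $b^{(2)}$, we get $\mathcal N/N=2+o(1)$. This ratio is an integer, because $\gamma_1$ is a period. Hence it equals two for large $N$.

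Set $k_3=0$ and $\zeta=e^{iNk_1}$. For $(E,\kappa)$ in the polydisk $|E-E_1|<r_1$, $|\kappa|<r_1$, the determinant has exactly two zeros $\zeta_\pm$ in the annulus $|\ln|\zeta||<Ny_0$. Their sum and product are analytic. Define analytic functions $\varphi$ and $\Delta$ by
\[
\zeta_+\zeta_-=e^{2iN\varphi},\qquad\Delta=(\zeta_++\zeta_-)e^{-iN\varphi}.
\]
Then $|\im\varphi|<y_0$ and $|\Delta|\leq2e^{Ny_0}$. On the polydisk of half the radius, the first two derivatives of $\varphi$ are therefore bounded uniformly in $N$, and $\partial_E\Delta=O(e^{N/2})$. For real $(E,\kappa)$, the zeros are symmetric under $\zeta\to1/\bar\zeta$, so $\varphi$ is real.

For real $k$ with $|\kappa|\leq X\sqrt\hbar$, the number $e^{iNk_1}$ is one of the two zeros at $E=\lambda_2$. This gives the exact relation
\begin{equation}\label{chambers}
\Delta(\lambda_2,\kappa)=2\cos N\sigma,\qquad\sigma=k_1-\varphi(\lambda_2,\kappa).
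\end{equation}
By Eq.~(\ref{derivatives}), $\partial\sigma/\partial k_1=1+o(1)$. So $(\sigma,\kappa)$ are coordinates on this strip. The change of coordinates commutes with translation by $\gamma_1$. It and its inverse have uniformly bounded first and second derivatives.

Write $\lambda_2=\Lambda(\sigma,\kappa)$. Differentiating Eq.~(\ref{chambers}) in $\sigma$, and using Eq.~(\ref{derivatives}) with the chain rule, we find
\begin{equation}\label{twobounds}
|\partial_\sigma\Lambda|\geq cNe^{-N/2}|\sin N\sigma|,\qquad
\partial_\kappa^2\Lambda=2\alpha+o(1).
\end{equation}
Thus $\partial_\sigma\Lambda$ has a fixed sign on each of the connected regions $0<N\sigma<\pi$ and $\pi<N\sigma<2\pi$. The two signs are opposite by periodicity. For one $\sigma_*\in\{0,\pi/N\}$, independent of $\kappa$, integration gives
\[
\Lambda(\sigma,\kappa)-\Lambda(\sigma_*,\kappa)\geq c\,e^{-N/2}[1-\cos N(\sigma-\sigma_*)].
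\]
Moreover, $\Lambda(\sigma_*,\kappa)$ is uniformly convex in $\kappa$.

Finally, choose $X$ so large that Eq.~(\ref{rough}) gives $\lambda_2\geq E_1+(\epsilon+1)\hbar$ for $|\kappa|\geq X\sqrt\hbar$. The minimum then lies inside the strip, where the last two bounds prove Eq.~(\ref{inplane}). Outside the strip and its translates by $\Gamma$, we have $\lambda_2-E_*\geq\hbar/2=\pi/N$, which is stronger than Eq.~(\ref{inplane}).

\subsection{Decoupling of the layers}

Next we show that the dependence on $k_3$ is at most $e^{-c_1L}$, with $c_1>0$ \emph{independent of $q$}. Since $L=qN$, this is far below the scale of Eq.~(\ref{inplane}) when $q$ is large.

Let $U_x,U_y,U_z$ be the three hops in the Bloch representation. Since $E_0=-2(t_x+t_y+t_z)$,
\[
h_2-E_0=\sum_at_a(1-U_a)^\dagger(1-U_a).
\]
The translation by $\mathbf a_1$ is a product of a fixed number of hops and a phase $1+O(1/q)$. By Eq.~(\ref{irrep}), it is also multiplication by $e^{i(k_1-2\pi n/L)}$. The triangle inequality therefore gives
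\begin{equation}\label{confine}
2-2\cos(k_1-2\pi n/L)\leq c'(h_2-E_0)+c'q^{-2},
\end{equation}
where $c'$ depends only on the hoppings and the basis.

Using the period $\gamma_1$, assume $|k_1|\leq\pi/N$, and label the ring by $-L/2<n\leq L/2$. By Eq.~(\ref{confine}), the restriction of $h_2$ to the arc $I=\{|n|\geq L/5\}$ is at least $E_0+3c_0$. Here $c_0>0$ is independent of large $q$ and $N$. Since $E_1-E_0=O(1/q)$, we may also assume $E_*\leq E_0+c_0$.

For $\lambda\leq E_0+2c_0$, the resolvent of this restriction decays exponentially in the distance along $I$, at a rate independent of $q$. This is the Combes--Thomas estimate \cite{CT}. Indeed, the hopping range is fixed, so conjugation by an exponential weight of small fixed slope changes the matrix by less than $c_0/2$. Consequently, a normalized ground state $u$ with $\lambda_2\leq E_0+2c_0$ is exponentially small in $L$ on $|n|\geq L/4$.

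At $\theta=\theta_*$, Lemma 2 gives $\|R\|=O(N)$ for every $k_3$. The vectors $y_i=R(\partial_ih_2)u$ solve
\begin{equation}\label{response}
(h_2-\lambda_2)y_i=(\partial_ih_2-\partial_i\lambda_2)u,\qquad y_i\perp u .
\end{equation}
A second use of the resolvent bound shows that they are exponentially small on $|n|\geq L/3$, again at a rate independent of $q$.

Conjugation by $\operatorname{diag}(e^{ik_3n})$ turns $h_2(\theta,k_3)$ into $h_2(\theta,0)$, except on bonds crossing $n=L/2$. It does the same for each momentum derivative of $h_2$. All the vectors above are exponentially small on those bonds. Using the ground state at $k_3$ as a trial state at $k_3=0$, we extend Eq.~(\ref{inplane}) to
\begin{equation}\label{global}
\lambda_2(k)-E_*\geq c\,e^{-N/2}\dist(\theta,\theta_*+\Gamma)^2-e^{-c_1L}.
\end{equation}
If $\lambda_2(k)>E_0+2c_0$, this inequality is immediate.

At $\theta_*$, the transformed vectors $u$ and $y_i$ solve the eigenvalue equation and Eq.~(\ref{response}) at $k_3=0$, up to exponentially small errors. The converse also holds. Since $\|R\|=O(N)$, the corresponding solutions agree up to a common phase and such errors. Hence $\lambda_2$, $\nabla\lambda_2$, and the $3\times3$ matrix $K$ of Eq.~(\ref{K}) are independent of $k_3$ to exponential accuracy.

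The derivatives $\partial_1\lambda_2$ and $\partial_2\lambda_2$ vanish at $(\theta_*,0)$. The quantities $\partial_3\lambda_2$ and $\re K_{i3}=\frac12\partial_3\partial_i\lambda_2$ have zero mean over $k_3$. We conclude that, for all $k_3$,
\begin{equation}\label{flat}
\begin{gathered}
|\lambda_2-E_*|+|\nabla\lambda_2|+\textstyle\sum_i|\re K_{i3}|\leq e^{-c_1L},\\
\|K(\theta_*,k_3)-K(\theta_*,0)\|\leq e^{-c_1L},
\end{gathered}
\end{equation}
where the first line is evaluated at $(\theta_*,k_3)$. Powers of $N$ and $q$-dependent prefactors have been absorbed by halving the rate and taking $N$ large. Thus $c_1$ depends only on the hoppings and the basis.

\section{The three-dimensional quantum Hall effect}

\subsection{The energy spectra}

We can now fix the parameters. Let $A$ be the constant of Lemma 1, taken larger than $10$. Choose $q$ large enough for Sec.~IV and so that
\begin{equation}\label{qchoice}
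c_1q>2A+1 .
\end{equation}
Then take $N$ large and put
\[
\mu=e^{-N},\qquad M=\lceil2\pi e^{AN}\rceil,\qquad\beta_0=\frac1{LM}.
\]
To find all three Chern numbers, we open the gaps on a whole family of fluxes,
\begin{equation}\label{family}
\begin{gathered}
b=b^{(2)}+\beta m,\qquad m=(m_1,m_2,1),\\
\beta_0/2\leq\beta\leq\beta_0,\qquad|m_1|,|m_2|\leq J+1 .
\end{gathered}
\end{equation}
The flux (\ref{flux}) is the member with $\beta=\beta_0$ and $m=e_3$.

According to Eq.~(\ref{peierls}), we must quantize $\cH=h_2-E_*$ on each plane $m\cdot k=\text{const}$. Parametrize the plane by
\[
\theta=\theta_*+(\xi_1\gamma_2+\xi_2\gamma_1)/2\pi .
\]
Then $[\hat\xi_1,\hat\xi_2]=i\hbar$ with $\hbar=2\pi L\beta$, so that $\mu^A/3\leq\hbar\leq\mu^A$. The linear part of the parametrization and its inverse have norms $O(L)$. By Eq.~(\ref{qchoice}), $e^{-c_1L}$ times any fixed power of $L$ is smaller than $\hbar^2$ for large $N$.

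We check the assumptions of Lemma 1. The bounds on the frequencies and coefficients hold for large $N$. Assumption (i) follows from Eq.~(\ref{global}), because $e^{-N/2}L^{-2}\gg\mu$. Each point $\xi\in2\pi\Z^2$ is equivalent by a period to some $(\theta_*,k_3)$. The lowest eigenvalue there is separated from the others by at least $2\pi\omega/N\geq\mu$.

Let $K^0$ be the restriction of $K(\theta_*,0)$ to the plane, written in the coordinates $\xi$. It depends continuously on $m$ and does not depend on the position of the plane. Equation (\ref{inplane}) and the bound on $\re K_{i3}$ give $\re K^0\geq\mu$. The rest of assumption (ii) is Eq.~(\ref{flat}).

Lemma 1 thus gives the same gaps for all parallel planes. For every flux (\ref{family}), the spectrum of $H$ avoids
\begin{equation}\label{gaps}
(E_*+\varepsilon_{j-1}+\delta,\ E_*+\varepsilon_j-\delta),\qquad j=1,\dots,J .
\end{equation}
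Each of these intervals has length at least $2\mu\hbar-2\delta\geq\mu\hbar$.

\subsection{The Chern numbers}

The family (\ref{family}) is connected, and the midpoint of the $j$th interval varies continuously over it. The integers in Eq.~(\ref{streda}) are therefore constant on the family. Put $C_i=\mathbf C\cdot\mathbf a_i\in\Z$, so that $\nu=\nu_0+\sum_iC_ib_i$.

First take $m=e_3$ and $\beta=\beta_0$ or $\beta_0/2$. Then $2\pi/\hbar$ is the integer $M$ or $2M$, and the periods (\ref{Gamma}) are implemented by commuting matrices. The fibers in Lemma 1 have dimension $2\pi L/\hbar=1/\beta$, which is the denominator of the flux. Exactly $j$ bands lie below the $j$th interval. Hence $\nu=j\beta$ at both values of $\beta$, and so $C_3=j$.

On the whole family, it follows that
\begin{equation}
\nu=\beta\,(j+C_1m_1+C_2m_2).
\end{equation}
A density cannot be negative. Taking $(m_1,m_2)=(\pm(J+1),0)$ gives $|C_1|\leq j/(J+1)<1$, so $C_1=0$. In the same way, $C_2=0$. By Eq.~(\ref{basis}),
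\begin{equation}
\mathbf C=j\mathbf G .
\end{equation}
Every nonzero integer vector is a positive multiple of a primitive one. The flux (\ref{flux}) tends to zero as $q\to\infty$, and each gap persists in a neighborhood of that flux. This completes the proof of the theorem.

As an example, take $\mathbf G=(1,1,1)$, with $\mathbf a_1=(1,0,-1)$, $\mathbf a_2=(0,1,-1)$, and $\mathbf a_3=(0,0,1)$. The fluxes are
\begin{equation}
\begin{gathered}
\Phi_{yz}=\frac1q,\qquad\Phi_{zx}=\frac1{qN},\\
\Phi_{xy}=-\frac1q-\frac1{qN}+\frac1{qNM}.
\end{gathered}
\end{equation}
For $q$, $N$, and $M$ as in the theorem, filling the lowest $j\leq J$ bands gives $C_{yz}=C_{zx}=C_{xy}=j$. This holds for the isotropic lattice and for any fixed anisotropy.

The theorem is an existence result. Our lower bound on the gaps, $e^{-(A+1)N}/3$, is far too small for an experiment, and we have not estimated the thresholds for $q$ and $N$. The proof does not identify the flux at which a given Chern vector has its largest gap.

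\section{Conclusion}

We have determined the Chern vectors of the three-dimensional Hofstadter model on the cubic lattice. For any fixed nonzero hoppings, the interior gaps realize exactly the set $\Z^3\setminus\{0\}$, and they do so in arbitrarily weak uniform fields. Any prescribed number of the lowest bands can be isolated, each with the same prescribed primitive Chern vector $\mathbf G$. Two components of the field create layers normal to $\mathbf G$, and the third quantizes the motion in them. The phases with one or two nonzero Chern numbers found in Ref.~\cite{Source} thus belong to a phase diagram that contains every integer Hall tensor.

\begin{thebibliography}{99}
\bibitem{TKNN} D. J. Thouless, M. Kohmoto, M. P. Nightingale, and M. den Nijs, Phys. Rev. Lett. \textbf{49}, 405 (1982).
\bibitem{Hofstadter} D. R. Hofstadter, Phys. Rev. B \textbf{14}, 2239 (1976).
\bibitem{CEY} M.-D. Choi, G. A. Elliott, and N. Yui, Invent. Math. \textbf{99}, 225 (1990).
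\bibitem{AYZ} A. Avila, J. You, and Q. Zhou, arXiv:2306.16254; D. S. Borgnia and M. Faust, arXiv:2112.06869.
\bibitem{Halperin} B. I. Halperin, Jpn. J. Appl. Phys. Suppl. \textbf{26}, 1913 (1987).
\bibitem{MK} G. Montambaux and M. Kohmoto, Phys. Rev. B \textbf{41}, 11417 (1990).
\bibitem{KHW} M. Kohmoto, B. I. Halperin, and Y.-S. Wu, Phys. Rev. B \textbf{45}, 13488 (1992).
\bibitem{Hasegawa} Y. Hasegawa, arXiv:cond-mat/9412043.
\bibitem{Koshino2001} M. Koshino, H. Aoki, K. Kuroki, S. Kagoshima, and T. Osada, Phys. Rev. Lett. \textbf{86}, 1062 (2001); M. Koshino \emph{et al.}, arXiv:cond-mat/0110206.
\bibitem{KoshinoAoki} M. Koshino and H. Aoki, Phys. Rev. B \textbf{67}, 195336 (2003), arXiv:cond-mat/0211250.
\bibitem{Bruning} J. Br\"uning, V. V. Demidov, and V. A. Geyler, arXiv:cond-mat/0306391.
\bibitem{Devescovi} C. Devescovi \emph{et al.}, Nat. Commun. \textbf{12}, 7330 (2021).
\bibitem{Liu} G.-G. Liu \emph{et al.}, Nature \textbf{609}, 925 (2022).
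\bibitem{ZhangVector} Z.-Q. Zhang, S.-G. Cheng, H. Liu, H. Li, H. Jiang, and X. C. Xie, arXiv:2501.14493; arXiv:2610.27802.
\bibitem{Optical} M. Aidelsburger \emph{et al.}, Phys. Rev. Lett. \textbf{111}, 185301 (2013); H. Miyake \emph{et al.}, Phys. Rev. Lett. \textbf{111}, 185302 (2013).
\bibitem{Source} D.-W. Zhang, R.-B. Liu, and S.-L. Zhu, \emph{Generalized Hofstadter model on a cubic optical lattice: From nodal bands to the three-dimensional quantum Hall effect}, arXiv:1704.05244.
\bibitem{Azbel} M. Ya. Azbel, Sov. Phys. JETP \textbf{19}, 634 (1964).
\bibitem{Wilkinson} M. Wilkinson, J. Phys. A \textbf{17}, 3459 (1984).
\bibitem{RB} R. Rammal and J. Bellissard, J. Phys. France \textbf{51}, 1803 (1990).
\bibitem{HS} B. Helffer and J. Sj\"ostrand, M\'em. Soc. Math. France \textbf{34} (1988); \textbf{40} (1990).
\bibitem{Streda} P. St\v{r}eda, J. Phys. C \textbf{15}, L717 (1982).
\bibitem{Nenciu} G. Nenciu, arXiv:math-ph/0309009.
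\bibitem{PSB} E. Prodan and H. Schulz-Baldes, \emph{Bulk and Boundary Invariants for Complex Topological Insulators} (Springer, 2016), Chap.~5.
\bibitem{Simon} B. Simon, Ann. Inst. H. Poincar\'e A \textbf{38}, 295 (1983).
\bibitem{HN} N. Hatano and D. R. Nelson, Phys. Rev. Lett. \textbf{77}, 570 (1996).
\bibitem{Avila} A. Avila, Acta Math. \textbf{215}, 1 (2015).
\bibitem{GJY} L. Ge, S. Jitomirskaya, and J. You, arXiv:2308.09321.
\bibitem{Chambers} W. G. Chambers, Phys. Rev. \textbf{140}, A135 (1965).
\bibitem{Last} Y. Last, Commun. Math. Phys. \textbf{149}, 347 (1992).
\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. \textbf{34}, 251 (1973).
\end{thebibliography}

\end{document}
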